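\documentclass[twocolumn,english,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\EB}{E_{\mathrm{B}}}
\newcommand{\kB}{k_{\mathrm{B}}}
\begin{document}

\title{Sideband cooling of a molecular condensate by interaction modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that an interaction modulation just \emph{below} the dissociation threshold cools a uniform condensate of Feshbach dimers, because a dimer can then break only by absorbing a phonon. We derive the damping rate of the Bogoliubov modes in closed form. Including the loss and heating caused by the modulation, the cooling efficiency grows as $\gamma\propto\sqrt{\EB/\mu}$ with binding energy $\EB$ and chemical potential $\mu$. For $\EB/\mu=10^3$ and a four-body form factor of unity, the leading-order value is $\gamma\approx100$, compared with $\gamma=4$ measured above threshold.
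\end{abstract}
\maketitle

Each new cooling technique has opened a new regime of quantum gases, beginning with Bose-Einstein condensation \cite{anderson} and Fermi degeneracy \cite{demarco}. Further progress is hardest when the gas is already very cold. The entropy of a superfluid then resides in phonons, which are spread over the whole sample and rarely collide.

Several strategies address this regime. Entropy can be moved to another region or species \cite{bernier,ho}, or extracted through a second spin state \cite{olf}. Uniform $j$-body losses cool phonons, but only to $\kB T/\mu=1/(2-1/j)$ \cite{bouchoule}. Near Feshbach resonances, cooling by thermal dissociation of dimers has been proposed \cite{chin}, and evaporation has recently been accelerated by tilting the trap \cite{jiao}.

Methods that discard particles are compared by the efficiency $\gamma=-d\ln\tilde\rho/d\ln N$, where $\tilde\rho=n\lambda_{\mathrm{dB}}^3$ is the phase-space density \cite{ketterle}. Since ideal evaporation without side losses has unbounded $\gamma$ \cite{olson}, a useful prediction must include the losses that a method itself causes. Eberz \emph{et al.} \cite{eberz} reached $\gamma=4$, to our knowledge the highest value measured near a Feshbach resonance, by modulating the interaction above the dimer binding energy. In their scheme the mean-field shift confines dissociation to the dilute wings of a harmonically trapped cloud, and the temperature drops by about 15\% for a particle loss of 30\%. Such a selection by position is not available in a uniform gas.

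In this work, we show that the same modulation can select by excitation energy. Below threshold the condensate cannot dissociate, while phonons are absorbed throughout the volume. We compute this rate and the competing loss, and obtain an efficiency that grows without bound with $\EB/\mu$. We also derive an energy balance that gives $\gamma>20$ in a deep box at the degeneracy of Ref.~\cite{eberz}. The idea of driving a red sideband comes from ion cooling \cite{diedrich}, and the frequency-selective outcoupling of quasiparticles is due to Japha \emph{et al.} \cite{japha}. What is new here is the two-atom final state. It lets a single frequency damp a broad band of modes, and its interaction with the condensate enhances the phonon absorption 24-fold.

We consider $N$ dimers of mass $M=2m$ at density $n=N/V$ in a rectangular optical box of size $L$. The walls have height $W$ for dimers and $W/2$ for atoms. The atomic scattering length $a$ fixes $\EB=\hbar^2/ma^2$, $a_{\mathrm{dd}}=0.6\,a$ \cite{petrov} and $a_{\mathrm{ad}}=1.18\,a$ \cite{stm}. The dimer-dimer and atom-dimer couplings are $g=2\pi\hbar^2a_{\mathrm{dd}}/m$ and $g_{\mathrm{ad}}=3\pi\hbar^2a_{\mathrm{ad}}/m$, with ratio $\kappa=g_{\mathrm{ad}}/g=2.95$. We write $\mu=gn$, $\xi=\hbar/\sqrt{M\mu}$ and $\lambda=\sqrt{\mu/\EB}$. Then $a=\sqrt2\lambda\xi$, and the mean free path is $\ell=(8\pi a_{\mathrm{dd}}^2n)^{-1}=0.59\,\xi/\lambda$. The modulation is $a^{-1}(t)=a^{-1}(1+A\cos\omega t)$. We use Bogoliubov theory and the golden rule, to leading order in the regime
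\begin{equation}
\lambda\ll1,\qquad \xi\ll L\ll\ell,\qquad \lambda^2\ll A\ll\lambda .
\label{regime}
\end{equation}

The principle of the scheme follows from energy conservation. An atom inside the condensate has mean-field energy $\kappa\mu$, so a condensed dimer dissociates only for $\hbar\omega>\EB+(2\kappa-1)\mu$. We choose
\begin{equation}
\hbar\omega=\EB+(2\kappa-1)\mu-\Delta,\qquad W=2\kappa\mu,
\label{setting}
\end{equation}
with $0<\Delta<\mu$. This wall confines the condensate but presents no barrier to atoms created in the bulk. Both $\omega$ and $W$ are trimmed to follow the percent-level change of $n$.

A Bogoliubov excitation has energy $E_q=\mu e$, where $e=\sqrt{x(x+2)}$ and $x=(q\xi)^2/2$. If it is absorbed during dissociation, the atoms have wave vectors $\bm q/2\pm\bm k$. Their center of mass takes the energy $\mu x$, which leaves
\begin{equation}
K=\frac{\hbar^2k^2}{m}=\mu(s-d),\qquad s=e-x,\quad d=\frac{\Delta}{\mu},
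\label{shell}
\end{equation}
for the relative motion. Since $1-s=1/(1+x+e)$, the function $s$ rises monotonically from 0 to 1. Hence all modes with $s>d$, that is with $e>d(2-d)/(2-2d)$, can be absorbed. Dissociation with emission of an excitation is forbidden. The detuning therefore acts as a tunable energy cut in the bulk of the gas.

To obtain the rate, we first recall the result for a single dimer \cite{langmack,mohapatra}. A change of $1/a$ has the matrix element $-(\hbar^2/m)\,\delta(1/a)\,\chi_f(0)\chi_i(0)$ between reduced radial wave functions. The dimer has $\chi(0)^2=2/a$, and an energy-normalized scattering state has $\chi(0)^2=mka^2/[\pi\hbar^2(1+k^2a^2)]$. With the resonant part $\delta(1/a)=A/2a$, the golden rule gives, for $K\ll\EB$,
\begin{equation}
\Gamma(K)=\frac{A^2}{\hbar}\sqrt{\EB K},\qquad \Gamma_0\equiv\Gamma(\mu).
\label{twobody}
\end{equation}
On the scale $\xi\gg a$ this process is a point coupling between the dimer field and two atoms. Its strength $\Omega$ is fixed by $\Gamma(K)=(2\pi\Omega^2/\hbar V)\sum_{\bm k}\delta(K-\hbar^2k^2/m)$.

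In the condensate, the fluctuations of the dimer field are $\phi_{\bm q}=u_qb_{\bm q}-v_qb^\dagger_{-\bm q}$ with $u_q\pm v_q=(e/x)^{\pm1/2}$ \cite{pitaevskii}. Using $e/x=(2-s)/s$, we have
\begin{equation}
u_q^2=\frac{1}{s(2-s)},\qquad u_q-v_q=s\,u_q .
\end{equation}
With $c_{\bm p\sigma}$ denoting the atoms, the Hamiltonian in the rotating frame is
\begin{align}
H={}&\sum_{\bm q}E_qb^\dagger_{\bm q}b_{\bm q}
+\sum_{\bm p\sigma}\Big(\frac{\hbar^2p^2}{2m}+\frac\Delta2\Big)c^\dagger_{\bm p\sigma}c_{\bm p\sigma}\nonumber\\
&+\Omega\sqrt n\sum_{\bm p}\big(c^\dagger_{\bm p\uparrow}c^\dagger_{-\bm p\downarrow}+\mathrm{h.c.}\big)\nonumber\\
&+\frac{\Omega}{\sqrt V}\sum_{\bm p\bm q}\big(c^\dagger_{\bm p\uparrow}c^\dagger_{\bm q-\bm p\downarrow}\phi_{\bm q}+\mathrm{h.c.}\big)\nonumber\\
&+g_{\mathrm{ad}}\sqrt{\frac nV}\sum_{\bm p\bm q\sigma}\big(\phi_{\bm q}+\phi^\dagger_{-\bm q}\big)c^\dagger_{\bm p+\bm q\sigma}c_{\bm p\sigma}.
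\end{align}
Each additional excitation involved in a process costs a factor $1/(n\xi^3)\propto\lambda$, so we keep only single absorptions.

Three paths contribute at first order in $\Omega$. The excitation can dissociate directly through the third line. Alternatively, the second line creates a virtual pair with wave vectors $\pm\bm p$, and either atom absorbs the excitation through the fourth line. The other atom keeps its wave vector, so the virtual pair has the energy
\begin{equation}
D_\pm=\Delta+\frac{\hbar^2}{m}\Big(\frac{\bm q}{2}\pm\bm k\Big)^2=E_q(1\pm yz).
\end{equation}
Here we used Eq.~\eqref{shell}, $z$ is the cosine of the angle between $\bm k$ and $\bm q$, and $y=2\sqrt{x(s-d)}/e$. Because $D_\pm\geq\Delta$, we have $y<1$. The total amplitude is
\begin{align}
\mathcal M&=\frac{\Omega}{\sqrt V}\Big[u_q-\kappa\mu(u_q-v_q)\Big(\frac1{D_+}+\frac1{D_-}\Big)\Big]\nonumber\\
&=\frac{\Omega u_q}{\sqrt V}\Big[1-\frac{R}{1-y^2z^2}\Big],\qquad R=\frac{2\kappa s}{e}.
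\end{align}
The averages of $(1-y^2z^2)^{-1}$ and of its square over $z$ are $Y=\mathrm{artanh}(y)/y$ and $[Y+1/(1-y^2)]/2$. The golden rule then gives our central result, the damping rate of a mode with $s>d$:
\begin{equation}
\frac{\Gamma_q}{\Gamma_0}=\frac{\sqrt{s-d}}{s(2-s)}
\Big[1-2RY+\frac{R^2}{2}\Big(Y+\frac1{1-y^2}\Big)\Big].
\label{rate}
\end{equation}
The bracket is the mean square of a nonconstant function, so it is positive. Each absorption removes one dimer. The atoms leave ballistically in a time of order $\hbar L/\mu\xi$, which is shorter than $1/\Gamma_0$ by a factor of order $(A/\lambda)^2L/\ell$. Pauli blocking and re-association are therefore negligible in the bulk.

For phonons, $e\ll1$, we have $R\to2\kappa$ and $y\to0$, and
\begin{equation}
\Gamma_q=(2\kappa-1)^2\frac{\mu}{2E_q}\,\Gamma(E_q-\Delta).
\label{phonon}
\end{equation}
The direct path alone would miss the factor $(2\kappa-1)^2=24$. This limit can be checked independently. A sound wave of density amplitude $\delta n$ contains $n_q=Vg\,\delta n^2/2E_q$ phonons. It modulates the local threshold with modulation index $b=(2\kappa-1)g\,\delta n/E_q$. The first sideband dissociates $N(b/2)^2\,\Gamma(E_q-\Delta)$ dimers per unit time, and dividing by $n_q$ reproduces Eq.~\eqref{phonon}. At fixed $E_q/\kB T$ and $\Delta/\kB T$, this rate \emph{rises} as $T^{-1/2}$ on cooling. The Landau and Beliaev collision rates, on which ordinary evaporation relies, fall as $T^5$ \cite{pitaevskii}.

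The modulation also acts on the condensate, since it modulates $g$. Two dimers can absorb one quantum and fly apart with wave vectors $\pm\bm q_0$, where $q_0=\sqrt2/a$, as observed for atoms \cite{clark}. We write the matrix element as $FA\mu/2$. The form factor $F$ is a property of the four-body problem and tends to 1 for $\hbar\omega\ll\EB$, because $g\propto a$. We have not computed it at $\hbar\omega\approx\EB$. We assume that it is finite and keep it as a parameter. Each unordered pair $\pm\bm q$ removes two dimers, so the loss rate per dimer is
\begin{align}
\Gamma_2&=\frac{2\pi}{\hbar N}\Big(\frac{FA\mu}{2}\Big)^2\sum_{\bm q}\delta\Big(\EB-\frac{\hbar^2q^2}{M}\Big)\nonumber\\
&=\frac{a_{\mathrm{dd}}}{\sqrt2\,a}\frac{F^2A^2\mu}{\hbar}\equiv r\,\Gamma_0,\qquad r=0.424\,F^2\lambda .
\label{loss}
\end{align}
Bose stimulation of this process is negligible, as the gain during a transit is of order $A\lambda L/\xi$. Dissociation by two quanta has a rate of order $A^4\EB/\hbar$, smaller than $\Gamma_2$ by $(A/\lambda)^2$.

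The pair loss is local, and its jump operator is the square of the dimer field. Linearized about the condensate, it yields jump operators $\sqrt{2\Gamma_2}\,\phi_{\bm q}$, which change the occupations at the rate $2\Gamma_2[v_q^2(n_q+1)-u_q^2n_q]$. This is the shot-noise heating of Ref.~\cite{bouchoule}. Together with Eq.~\eqref{rate}, the modulation thus contributes
\begin{equation}
\dot n_q=-\Gamma_qn_q-2\Gamma_2\,(n_q-v_q^2).
\label{kinetic}
\end{equation}

Only confined modes heat the sample. An excitation can cross a wall if the part of $x$ due to its normal motion exceeds $2\kappa-1-s$. For at least one wall this part is $x/3$ or more. For $q\xi\geq5$ we have $x/3>4.1$ and $s>0.96$, so these modes escape. With $v_q^2e=(1-s)/2\leq1/(2+2q^2\xi^2)$, the heating is proportional to
\begin{equation}
J=\int_0^5 d(q\xi)\,(q\xi)^2v_q^2\,e\leq\frac{5-\arctan5}{2}<1.82 .
\end{equation}
The fast dimers collide with probability $L/\ell$, and only a fraction of order $\lambda^2$ of the collision products is slow enough to stay. This heating is of higher order.

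We now determine the efficiency. Let $Q$ be the heat extracted per lost dimer, $T\,dS=Q\,dN$, and let $C$ be the heat capacity. At fixed volume $dS=C\,d\ln T+(\partial S/\partial N)_T\,dN$. The last derivative is not positive, because every $E_q$ increases with $n$. From $\tilde\rho\propto NT^{-3/2}$ it follows that
\begin{equation}
\gamma\geq\frac32\frac{NQ}{CT}-1 .
\label{gammaQ}
\end{equation}
As usual in the theory of evaporation, we take thermal occupations $n_q=1/[\exp(e/\theta)-1]$ with $\theta=\kB T/\mu$. This holds at the start of the modulation, and throughout if cooling is slower than thermalization. Mode sums become $N^{-1}\sum_{\bm q}=\beta\int de\,\mathcal D$, with $\beta=1/(2\pi^2n\xi^3)=0.540\,\lambda$ and $\mathcal D=e^2/[(1+x)\sqrt{1+x/2}]$. We define
\begin{align}
I_j&=\int de\,\mathcal D\,\frac{\Gamma_q}{\Gamma_0}\,e^j\,n_q,\nonumber\\
I_C&=\frac1\theta\int de\,\mathcal D\,e^2\,n_q(n_q+1).
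\end{align}
Then $CT=\beta N\mu I_C$ and $-\dot N=N\Gamma_0(\beta I_0+r)$. Equation~\eqref{kinetic} gives $-T\dot S=-\sum_{\bm q}E_q\dot n_q\geq\beta N\mu\Gamma_0(I_1-2rJ)$, and hence
\begin{equation}
\gamma\geq\frac32\,\frac{I_1-2rJ}{I_C\,(\beta I_0+r)}-1 .
\label{gamma}
\end{equation}

This bound is independent of the modulation amplitude. The integrals are positive and depend only on $\theta$ and $d$, whereas $\beta$ and $r$ are proportional to $\lambda$. The efficiency therefore grows as $\sqrt{\EB/\mu}$ for any finite $F$. For $d\ll\theta\ll1$, Eq.~\eqref{phonon} gives $I_1=(2\kappa-1)^2(15\sqrt\pi/16)\zeta(7/2)\,\theta^{7/2}=45.0\,\theta^{7/2}$. Moreover, $I_C=4\pi^4\theta^4/15$ and $I_0\propto\theta^{5/2}$. As long as $I_1\gg2rJ$, we obtain
\begin{equation}
\gamma\simeq\frac{6.1}{F^2}\sqrt{\frac{\EB}{\kB T}} .
\end{equation}
Cooling continues at least until $I_1=2rJ$, that is, to $\kB T/\mu\propto(\mu/\EB)^{1/7}$. This is parametrically below the limit of cooling by uniform losses \cite{bouchoule}.

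\begin{table}
\caption{\textbf{a} Damping rate from Eq.~\eqref{rate} for $\Delta=0.2\,\mu$. It vanishes below $E_q=0.225\,\mu$. \textbf{b} Thermal integrals, evaluated by hand quadrature, and the bound \eqref{gamma}, rounded down, for $\EB/\mu=10^3$ and $J=1.82$. The value $r=0.0134$ corresponds to $F=1$. At the dash the bound does not guarantee cooling.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
\textbf{a}\quad $E_q/\mu$ & 0.3 & 0.5 & 0.75 & 1 & 1.5 & 2 & 3 & 4\\
\phantom{\textbf{a}}\quad $\Gamma_q/\Gamma_0$ & 9.5 & 12.3 & 12.7 & 12.2 & 8.9 & 5.2 & 1.6 & 0.46
\end{tabular}
\end{ruledtabular}
\medskip
\begin{ruledtabular}
\begin{tabular}{lcccc}
\textbf{b}\quad $\kB T/\mu$ & 0.5 & 0.4 & 0.3 & 0.2\\
\hline
$I_0$ & 1.67 & 1.00 & 0.47 & 0.143\\
$I_1$ & 1.54 & 0.83 & 0.347 & 0.085\\
$I_C$ & 0.572 & 0.285 & 0.112 & 0.0283\\
$\gamma$ for $r=0.0134$ & 90 & 130 & 180 & 110\\
$\gamma$ for $r=0.05$ & 44 & 49 & 36 & --
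\end{tabular}
\end{ruledtabular}
\end{table}

In Table~\ref{tab} we show results for $\EB/\mu=10^3$. For $^6$Li at $\EB=h\times200\,$kHz, the binding energy at which $\gamma=4$ was measured, this means $n=3.4\times10^{11}\,\mathrm{cm}^{-3}$. An amplitude $A=0.005$ then gives $\Gamma_0=1\,\mathrm{s}^{-1}$. For $F=1$, the efficiency is 90 or more between $\kB T=0.5\,\mu$ and $0.2\,\mu$. The temperature thus falls by 60\% while less than 2\% of the dimers are lost. There is a wide margin for additional loss. At $\theta=0.5$, Eq.~\eqref{gamma} exceeds 4 for all $r<0.26$, which corresponds to $F^2<19$. Background two-body loss at a rate $\Gamma_{\mathrm{bg}}$ is included by adding $\Gamma_{\mathrm{bg}}/\Gamma_0$ to $r$.

We have so far ignored the layer of width $\xi$ at the walls, where the density and the local threshold are lower. Its effect is bounded by an energy balance that needs no matrix elements. Suppose that the population of trapped free atoms is stationary. Each net dissociation then takes $\hbar\omega$ from the field and is matched by two escaping atoms, which carry at least the energy $W$. The chemical potential of a dimer, measured from the atomic threshold, is $\mu-\EB$. Inserting $dN=-1$ and $dE\leq\hbar\omega-W$ into $T\,dS=dE-(\mu-\EB)\,dN$ gives
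\begin{equation}
Q\geq\Lambda\equiv W+\EB-\mu-\hbar\omega .
\label{balance}
\end{equation}
For the choice \eqref{setting}, $\Lambda=\Delta$, so a steady loss through the edge also cools. By Eq.~\eqref{gammaQ}, this channel alone has $\gamma\geq3d/(2\beta I_C)-1$, which is at least 29 throughout Table~\ref{tab}. The total $Q$ is a loss-weighted average over the channels. Spontaneous evaporation of dimers has $Q\geq W-\mu=4.9\,\mu$ and only improves these bounds.

Two further edge effects are small in the regime \eqref{regime}. The initial filling of atomic states bound to the edge involves of order $(L/\xi)^2$ atoms with energies of order $\mu$, a relative correction $\xi/L$. Their three-body recombination has a rate per dimer of order $(\xi/L)\hbar a^4/m\xi^6\sim(\xi/L)\lambda^4\mu/\hbar$, far below $\Gamma_2$ for $A\gg\lambda^2$.

The balance \eqref{balance} also provides efficient cooling at the temperature of Ref.~\cite{eberz}, $T/T_{\mathrm F}=0.1$. We take a deep box, $W=2g_{\mathrm{ad}}n+2\eta\kB T$, and modulate above threshold by an energy $K\gg\mu$, so that $\Lambda=2\eta\kB T-K$. All dimers now dissociate at the rate $\Gamma(K)$. The atoms thermalize and evaporate one at a time over the barrier $\eta\kB T$, about half of that for dimers. This is a driven counterpart of the proposal of Chin and Grimm \cite{chin}, which requires $\EB$ to be a few $\kB T$. For weak modulation the atomic density scales as $A^2$, so re-association and recombination scale as $A^4$ and can be neglected.

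Thermal bunching at most doubles the rate \eqref{loss}, and one quantum excites two dimers. Pair excitation therefore absorbs at most $p=\Gamma_2/\Gamma(K)$ quanta per dissociation. Any dimer that leaves intact extracts at least $W-\mu>\Lambda$. Even if all of the additional energy stays in the gas, we thus have
\begin{equation}
Q\geq\Lambda-p\hbar\omega\simeq2\eta\kB T-K-0.424\,F^2\mu\sqrt{\EB/K},
\end{equation}
and the condition $L\ll\ell$ is not needed. For $\EB/\mu=10^3$, this temperature corresponds to $\kB T=3.14\,\mu$ and $T/T_c=0.459$. To leading order the heat capacity is that of the ideal Bose gas, $C=1.93\,N\kB(T/T_c)^{3/2}=0.60\,N\kB$. With $K=2\kB T$, Eq.~\eqref{gammaQ} becomes
\begin{equation}
\gamma\geq5\eta-6-4.3\,F^2 ,
\label{deep}
\end{equation}
which exceeds 24 for $\eta=7$ and $F=1$.

These results are leading-order predictions and have not been tested experimentally. The numerical values depend on $F$, which the sub-threshold loss of a very cold sample would measure. For the parameters of Table~\ref{tab}, $\ell\approx19\,\xi$, so the window for $L$ is narrow, and finite-size corrections that we have not computed may be sizeable. The example also requires a starting temperature near 5\,nK and a box that is flat to better than $\Delta/(2\kappa-1)\approx h\times8\,$Hz. At $\Gamma_0=1\,\mathrm{s}^{-1}$, the bound exceeds 4 only for lifetimes above about 4\,s, whereas Ref.~\cite{eberz} reports 1\,s in a harmonic trap. Equation~\eqref{deep} describes a slow process and excludes background loss. Both efficiencies profit from the small heat capacity of a condensate in a box, which would help other cooling methods too. Neither result extends to unitarity.

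In conclusion, interaction modulation below the dissociation threshold acts as sideband cooling for the phonons of a molecular condensate. It needs neither a density gradient nor a third spin state, and the damping becomes faster as the gas gets colder. Its efficiency, limited by the losses that the modulation itself causes, grows as $\sqrt{\EB/\mu}$ and is predicted to exceed the best measured value by more than an order of magnitude.

\end{document}
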